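\documentclass{article}
\usepackage{amsmath, amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcS}{\mathcal S}
\newcommand{\PSL}{\mathop{\rm PSL}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{Rem}[mthm]{Remark}
\newtheorem{Definition}[mthm]{Definition}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\proof}{\noindent{\textsl{Proof}.}\hskip 3pt}

\begin{document}

\begin{center}
{\bf \Large
On the local monodromy of discriminant curves \\
and \\
Zariski $N$-plets for irreducible plane curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
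We prescribe the local monodromy of a plane curve $f_2^3=f_3^2$ at many singular points without changing the fundamental group of its complement. We deduce that the largest Zariski $N$-plet of irreducible curves of degree at most $d$ has $N=\exp(d^{2+o(1)})$ members.
\end{abstract}

\section*{Introduction}

In this article, we ask how many embedded topological types an irreducible plane curve of given degree and given singularities can have. The question goes back to Zariski's six-cuspidal sextics \cite{zariski29}. We determine the logarithm of the maximal number up to logarithmic factors in the degree. Our tool is the monodromy of families of elliptic curves over $\PP^2$.

Put $M=\PSL_2(\ZZ)\cong \ZZ/2\ZZ*\ZZ/3\ZZ$, and let $\HH$ be the upper half plane. We start from two classical facts (see \S 1 for details).

\begin{enumerate}
\item[(I)] Let $f_2$ and $f_3$ be ternary forms of degrees $2e$ and $3e$. The curve $\mcB: f_2^3=f_3^2$ is the discriminant of a Weierstrass family, and there is a monodromy homomorphism $\rho:\pi_1(\PP^2\setminus\mcB)\to M$.

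\item[(II)] Every torsion-free subgroup $\Gamma\subset M$ of genus $0$ and index $6k$ is the monodromy group of a Weierstrass family over $\PP^1$, given by binary forms $a$ and $b$ of degrees $2k$ and $3k$.
\end{enumerate}

There are two ways to place the family in (II) inside the family in (I).

\begin{enumerate}
\item[(a)] We can make $a$ and $b$ the leading terms of $f_2$ and $f_3$ at a point. The group $\Gamma$ then appears along the exceptional curve over that point.

\item[(b)] We can make $f_2^3/f_3^2$ restrict to $a^3/b^2$ on a rational plane curve. The group $\Gamma$ then appears along that curve.
\end{enumerate}

Our main result concerns (a). Let $\mcS_k$ be the set of conjugacy classes of subgroups $\Gamma$ as in (II) such that $\HH/\Gamma$ has $k+1$ punctures of width $1$ and one puncture of width $5k-1$. We say that a singular point is {\it of type $T_k$} if it consists of $k+1$ smooth branches and one branch of the topological type of $y^{5k-1}=x^{5k}$, and the $k+2$ tangent lines are distinct. These conditions determine the topological type of the point.

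\begin{mthm}\label{thm:prescribe}
Let $k, n, e$ be positive integers with $e\ge 2(k+1)\lceil\sqrt n\,\rceil$. To every unordered $n$-tuple $\mathbf\Gamma=(\Gamma_1,\ldots,\Gamma_n)$ of elements of $\mcS_k$ one can assign an irreducible curve $\mcB(\mathbf\Gamma)$ of degree $6e$ so that the following hold.
\begin{enumerate}
\item[(i)] The singular points of $\mcB(\mathbf\Gamma)$ are $6(e^2-nk^2)$ ordinary cusps and $n$ points of type $T_k$.
\item[(ii)] The group $\pi_1(\PP^2\setminus\mcB(\mathbf\Gamma))$ is isomorphic to
\[
G_e=\langle \alpha,\beta\mid \alpha^3=\beta^2,\ \beta^{2e}=1\rangle .
\]
\item[(iii)] If $\PP^2\setminus\mcB(\mathbf\Gamma)$ and $\PP^2\setminus\mcB(\mathbf\Gamma')$ are homeomorphic, then $\mathbf\Gamma'=\theta(\mathbf\Gamma)$ for some automorphism $\theta$ of $M$.
\end{enumerate}
\end{mthm}

The outer automorphism group of $M$ has order $2$. Hence the complement determines $\mathbf\Gamma$ up to two possibilities, although its fundamental group does not depend on $\mathbf\Gamma$. We use this to count Zariski $N$-plets, a notion which originates in \cite{artal94}.

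\begin{Definition}{\rm
A {\it Zariski $N$-plet} is a collection of reduced plane curves $\mcB_1,\ldots,\mcB_N$ of the same combinatorial type such that no two of the pairs $(\PP^2,\mcB_i)$ are homeomorphic. We write $Z(d)$ for the largest $N$ such that there is a Zariski $N$-plet of irreducible curves of degree at most $d$.
}
\end{Definition}

The combinatorial type of an irreducible curve consists of its degree and the topological types of its singular points. For a reducible curve one records the degrees of the components, and also the component to which each local branch belongs (see \cite{act}).

\begin{mthm}\label{thm:growth}
For all sufficiently large $d$,
\[
\frac{d^2}{1200\log_2 d}\ \le\ \log_2 Z(d)\ \le\ 14\,d^2\log_2 d .
\]
In particular, $Z(d)=\exp(d^{2+o(1)})$. The lower bound is realized by curves whose complements have isomorphic fundamental groups and are pairwise non-homeomorphic.
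\end{mthm}

If a second component is allowed, method (b) removes the logarithm from the lower bound.

\begin{mthm}\label{thm:two}
For every $m\ge 3$ there is a Zariski $2^{m^2}$-plet of curves of degree $13m$ with exactly two irreducible components.
\end{mthm}

\begin{Rem}{\rm
(i) Artal Bartolo and Tokunaga \cite{at} found Zariski $N$-plets with $N$ linear in the degree. The conic arrangements of Bannai and Tokunaga \cite{bt}, which were our starting point, give quadratic growth. Both constructions use reducible curves. For irreducible curves, the best published lower bound for $Z(d)$ known to us is that of L\"onne and Penegini \cite{lp}, where $\log N$ is of order $d^{1/(2+\varepsilon)}$. Degtyarev \cite{deg09} constructed exponentially many equisingular deformation families of irreducible curves, and left open whether they differ topologically. The problem of finding the asymptotics of such numbers is raised in Libgober's survey \cite{libgober}.

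(ii) The upper bound follows from a finer one: irreducible curves of degree $d\ge3$ and geometric genus $g$ have at most $d^{27(d+g)}$ embedded topological types (Proposition~\ref{prop:upper}). The pluricanonical branch curves of \cite{lp} and the trigonal curves of \cite{deg09} have $g=O(d)$. Hence those classes of curves cannot give more than $d^{O(d)}$ types.

(iii) The isomorphisms in Theorem~\ref{thm:prescribe} (ii) send meridians to a fixed conjugacy class. So the existence of Galois covers with prescribed ramification, which is the invariant used in \cite{bt}, does not separate our curves.

(iv) Several ingredients come from earlier work. The polynomials attached to $\mcS_k$ were studied by Stothers \cite{stothers}. Degtyarev \cite{deg09, deg11} used the trees of \S 1.2, and in \cite{deg11} their subgroups of $M$, to distinguish trigonal curves and elliptic surfaces. Lemma~\ref{lem:pencil} is known, see Oka \cite{oka} and Cogolludo-Agust\'{\i}n and Elduque \cite{ce}. The linking and splitting invariants of \cite{gm, shirane} also compare the boundary of a neighborhood of a curve with its complement, as we do in \S 2.3.

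(v) We do not know the exact order of $\log Z(d)$. Our curves have singular points of multiplicity of order $\log d$, and we obtain no new lower bound for curves with only nodes and cusps.
}
\end{Rem}

There are four sections. In \S 1 we collect what we need on Weierstrass families, subgroups of $M$ and graph manifolds. Theorem~\ref{thm:prescribe} is proved in \S 2. In \S 3 we construct the Zariski $N$-plets of Theorems~\ref{thm:growth} and~\ref{thm:two}, and in \S 4 we prove the upper bound, which completes the proof of Theorem~\ref{thm:growth}.

\section{Preliminaries}

\subsection{Weierstrass pairs}

\subsubsection{The monodromy}

Let $\Omega=\{(w_2,w_3)\in\CC^2\mid w_2^3\ne w_3^2\}$, with the $\CC^*$-action $\lambda\cdot(w_2,w_3)=(\lambda^2w_2,\lambda^3w_3)$. Its fundamental group is the trefoil group $\langle\alpha,\beta\mid\alpha^3=\beta^2\rangle$. The central element $z=\beta^2$ is represented by a general orbit of the unit circle. The function $w_2^3/(w_2^3-w_3^2)$ identifies the orbifold $\Omega/\CC^*$ with $\HH/M$, that is, with $\CC$ having a cone point of order $3$ at $0$ and one of order $2$ at $1$. Accordingly, $\pi_1(\Omega)/\langle z\rangle=M$.

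A {\it Weierstrass pair} on a connected complex manifold $X$ consists of sections $f_2$ and $f_3$ of $L^{2}$ and $L^{3}$, for a line bundle $L$, such that $\Delta=f_2^3-f_3^2$ is not identically zero. Put $X^\circ=\{\Delta\ne0\}$ and $J=f_2^3/\Delta$. The pair defines an equivariant map from the $\CC^*$-bundle of $L^{-1}$ over $X^\circ$ to $\Omega$. It therefore defines a homomorphism
\[
\rho:\pi_1(X^\circ)\to M,
\]
which we call its {\it monodromy}. This is the homomorphism induced by the orbifold map $J:X^\circ\to\HH/M$. We suppress base points, so that $\rho$ and the images of subgroups are defined up to conjugation. Two properties follow from the definition.

\begin{enumerate}
\item[(M1)] The monodromy is compatible with pull-backs and with isomorphisms of $L$.
\item[(M2)] If $|J|>1$ on a path-connected subset $A\subset X^\circ$, then $\rho(\pi_1(A))$ is cyclic.
\end{enumerate}

Now let $X=\PP^2$ and $L=\mcO(e)$. The curve $\mcB=\{\Delta=0\}$ is the {\it discriminant} of the pair. We call the pair {\it central} if $\mcB$ is reduced and irreducible, $\rho$ is surjective, and $\ker\rho$ is contained in the center of $\pi_1(\PP^2\setminus\mcB)$. As $M$ has trivial center, $\ker\rho$ is then equal to the center.

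\begin{lem}\label{lem:central}
\begin{enumerate}
\item[(i)] If $\mcB$ is the discriminant of a central pair, then $\pi_1(\PP^2\setminus\mcB)\cong G_e$.
\item[(ii)] Let $\mcB$ and $\mcB'$ be the discriminants of central pairs with monodromies $\rho$ and $\rho'$. For every homeomorphism $h:\PP^2\setminus\mcB\to\PP^2\setminus\mcB'$ there is an automorphism $\theta$ of $M$ with $\rho'\circ h_*=\theta\circ\rho$.
\end{enumerate}
\end{lem}

\proof (i) Put $G=\pi_1(\PP^2\setminus\mcB)$. The forms $f_2,f_3$ map the cone over $\PP^2\setminus\mcB$ in $\CC^3$ to $\Omega$, and a circle of scalar multiples goes to $z^e$. Hence $\rho$ lifts to $\hat\rho:G\to\pi_1(\Omega)/\langle z^e\rangle=G_e$. A meridian of $\mcB$ goes to a meridian of $\{w_2^3=w_3^2\}$. Both abelianizations are cyclic of order $6e$ and are generated by these meridians, so $\hat\rho$ is an isomorphism on $H_1$.

Both $G$ and $G_e$ are central extensions of $M$, and $H_2(M,\ZZ)=0$. By the five-term exact sequence, the central kernels are identified with $\ker(H_1(G)\to H_1(M))$ and $\ker(H_1(G_e)\to H_1(M))$. Thus $\hat\rho$ is an isomorphism on the kernels, and so it is an isomorphism.

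(ii) The isomorphism $h_*$ maps the center onto the center. \qed

\subsubsection{General members of the pencil}

We include a proof of the following lemma for convenience. The exact sequence used in it is a variant of \cite[Lemma~1.5]{nori}.

\begin{lem}\label{lem:pencil}
Let $f_2$ and $f_3$ be irreducible ternary forms of degrees $2e$ and $3e$. Then the pair $(f_2,tf_3)$ is central for all but finitely many $t\in\CC^*$.
\end{lem}

\proof Put $X=\PP^2\setminus\{f_2=f_3=0\}$, which is simply connected, and let $\varphi=f_2^3/f_3^2:X\to\PP^1$. The Stein factorization on a resolution of the base points gives $\varphi=R\circ\psi$. Here $\psi$ is a pencil of plane curves with irreducible general member, and $R:\PP^1\to\PP^1$. Since $f_2$ is irreducible, $R^{-1}(0)$ is one point and $\deg R$ divides $3$. Since $f_3$ is irreducible, $\deg R$ also divides $2$. So a general fiber $F$ of $\varphi$ is smooth and connected.

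Choose a finite set $\Sigma\supset\{0,\infty\}$ such that $\varphi$ is a locally trivial fibration with smooth reduced fibers over $\PP^1\setminus\Sigma$. Let $S\subset\PP^1$ be a non-empty Zariski open set. The group $\pi_1(\varphi^{-1}(S))$ is the quotient of $\pi_1(\varphi^{-1}(S\setminus\Sigma))$ by the meridians of the components of the fibers over $S\cap\Sigma$. The homotopy sequence of the fibration therefore gives an exact sequence
\[
\pi_1(F)\to\pi_1(\varphi^{-1}(S))\to\pi_1^{\rm orb}(S)\to1 .
\]
Here the order of a point of the orbifold $S$ is the greatest common divisor of the multiplicities of the components of its fiber.

For $S=\PP^1$ the middle group is trivial. A sphere with three or more cone points has non-trivial orbifold fundamental group. Hence the only cone points are $0$ and $\infty$, of orders $3$ and $2$.

Now let $t^2\notin\Sigma$ and $S=\PP^1\setminus\{t^2\}$. The discriminant $\mcB$ of $(f_2,tf_3)$ is reduced and irreducible, $\varphi^{-1}(S)=\PP^2\setminus\mcB$, and $J=\varphi/(\varphi-t^2)$. Hence $\rho$ is surjective, and its kernel $K$ is the image of $\pi_1(F)$. Since $\varphi$ is trivial over a disc around $t^2$, some meridian of $\mcB$ commutes with $K$. As $K$ is normal, all conjugates of this meridian commute with $K$. These conjugates generate $\pi_1(\PP^2\setminus\mcB)$, so $K$ is central. \qed

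\subsection{Subgroups of the modular group}

Let $\Gamma\in\mcS_k$. The covering $\HH/\Gamma\to\HH/M$ extends to a rational function $J:\PP^1\to\PP^1$ of degree $6k$. All zeros of $J$ are triple, all zeros of $J-1$ are double, and the orders of the poles are the widths. Hence $J/(J-1)=a^3/b^2$ for coprime binary forms $a$ and $b$ of degrees $2k$ and $3k$, and
\begin{equation}\label{eq:delta}
\delta:=a^3-b^2=\ell_0^{\,5k-1}\ell_1\cdots\ell_{k+1},
\end{equation}
where the $\ell_j$ are pairwise non-proportional linear forms. We call $(a,b)$ a {\it modular pair} for $\Gamma$. It is a Weierstrass pair on $\PP^1$, and the image of its monodromy is $\Gamma$. Neither $a$ nor $b$ vanishes at a root of $\delta$.

\begin{lem}\label{lem:trees}
If $k\ge12$, then $|\mcS_k|\ge2^k$.
\end{lem}

\proof Conjugacy classes of torsion-free subgroups of index $6k$ in $M$ correspond bijectively to isomorphism classes of connected trivalent ribbon graphs with $2k$ vertices. The graph is $J^{-1}([0,1])$, its faces correspond to the punctures, and the number of sides of a face is the width (see \cite{deg11}).

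Take a plane tree with $k+1$ leaves and $k-1$ trivalent vertices, and attach a small loop at each leaf. We obtain a trivalent graph on the sphere with $k+1$ faces of width $1$ and one face of width $5k-1$. The graph determines the tree. Trees with a marked leaf are counted by the Catalan number $\frac1k\binom{2k-2}{k-1}$, so
\[
|\mcS_k|\ge u_k:=\frac1{k(k+1)}\binom{2k-2}{k-1}.
\]
Finally, $u_{12}=4522>2^{12}$, and $u_{k+1}/u_k=2(2k-1)/(k+2)\ge2$ for $k\ge3$. \qed

\subsection{Graph manifolds}

Let $Q$ be a closed connected oriented $3$-manifold which is cut by a non-empty family of disjoint tori into Seifert fibered pieces $Q_v$. We assume:

\begin{enumerate}
\item[(G1)] The base orbifold of each piece is orientable and has negative Euler characteristic.
\item[(G2)] On each torus, the fibers of the two adjacent pieces are linearly independent in the first homology group of the torus.
\end{enumerate}

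The next lemma is a group-theoretic form of the uniqueness of such decompositions, which is due to Waldhausen \cite{waldhausen}.

\begin{lem}\label{lem:graph}
Let $Q$ and $Q'$ be as above, and let $\phi:\pi_1(Q)\to\pi_1(Q')$ be an isomorphism. There is a bijection $v\mapsto v'$ between the pieces such that $\phi(\pi_1(Q_v))$ is conjugate to $\pi_1(Q'_{v'})$.
\end{lem}

\proof By (G1), $\pi_1(Q_v)$ is a central extension of a non-elementary Fuchsian group by the infinite cyclic group generated by the fiber. The groups of the boundary tori are the preimages of the stabilizers of the boundary geodesics in the universal cover of the base. In particular they inject. So $\pi_1(Q)$ acts without inversions on the Bass--Serre tree of the decomposition \cite{serre}. The vertex stabilizers are the conjugates of the groups $\pi_1(Q_v)$, and the edge stabilizers are isomorphic to $\ZZ^2$.

The stabilizers of two distinct boundary geodesics intersect trivially. Hence an element which fixes two edges at a vertex lies in the fiber subgroup of that vertex. By (G2), the fiber subgroups of adjacent vertices intersect trivially. So no non-trivial element fixes a path of three edges.

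Let $H\subset\pi_1(Q)$ be a non-solvable subgroup with a central element $c\ne1$. If $c$ fixed no vertex, then $H$ would preserve the axis of $c$. It would then be an extension of a subgroup of the infinite dihedral group by an abelian group, which is impossible. Hence the fixed set of $c$ is a non-empty bounded subtree. It is preserved by $H$, so $H$ fixes a vertex.

Conversely, each vertex stabilizer is non-solvable and has non-trivial center. It fixes only one vertex, since edge stabilizers are abelian. Thus the vertices correspond bijectively to the subgroups which are maximal among the non-solvable subgroups with non-trivial center. The pieces correspond to the conjugacy classes of these subgroups, and this description is preserved by $\phi$. \qed

\section{Proof of Theorem~\ref{thm:prescribe}}

Fix $k,n,e$ and $\mathbf\Gamma$ as in the theorem, and choose a modular pair $(a_i,b_i)$ for each $\Gamma_i$. Put $\delta_i=a_i^3-b_i^2$ and $s=\lceil\sqrt n\,\rceil$.

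\subsection{The singular points}

Choose distinct points $p_1,\ldots,p_n$ of the grid $\Lambda=\{1,\ldots,s\}^2\subset\CC^2\subset\PP^2$, and put $P(t)=(t-1)\cdots(t-s)$. For $r\ge1$, the ring $\CC[x,y]/(P(x)^r,P(y)^r)$ is spanned by monomials of degree less than $2sr$, and it maps onto $\bigoplus_{p\in\Lambda}\mcO_p/\mathfrak m_p^r$. Our assumption on $e$ gives $2e\ge2s(2k+1)$ and $3e\ge2s(3k+2)$. Hence:

\begin{enumerate}
\item[$(*)$] At the points of $\Lambda$, one can prescribe independently the $2k$-jets of a form of degree $2e$ and the $(3k+1)$-jets of a form of degree $3e$.
\end{enumerate}

For $j=2,3$, let $V_j$ be the space of forms of degree $je$ which have multiplicity greater than $jk$ at every $p_i$.

\begin{lem}\label{lem:bertini}
The linear system $V_j$ has no base points other than $p_1,\ldots,p_n$, and its general member is an irreducible form.
\end{lem}

\proof By $(*)$, the other points of $\Lambda$ are not base points. The homogenizations of $P(x)^{jk+1}$ and $P(y)^{jk+1}$ have degree less than $je$, and their common zero set in $\PP^2$ is $\Lambda$. All their multiples of degree $je$ lie in $V_j$. So there are no base points outside $\Lambda$, and the rational map given by $V_j$ has two-dimensional image. Bertini's theorem gives the last assertion. \qed

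\medskip

Let $\mcA$ be the set of pairs $(f_2,f_3)$ of forms of degrees $2e$ and $3e$ whose leading terms at $p_i$, in affine coordinates centered at $p_i$, are $a_i$ and $b_i$ for every $i$. By $(*)$, it is non-empty, and it is a coset of $V_2\times V_3$.

Let $Y\to\PP^2$ be the blow-up at $p_1,\ldots,p_n$, with exceptional curves $E_1,\ldots,E_n$. We write $\widetilde\mcB$ for the strict transform of a curve $\mcB$.

\begin{lem}\label{lem:sing}
There is a dense Zariski open subset $\mcA^\circ\subset\mcA$ such that the discriminant $\mcB$ of each member of $\mcA^\circ$ has the following properties.
\begin{enumerate}
\item[(i)] The curve $\widetilde\mcB$ is smooth along $E_i$. It meets $E_i$ transversally at $k+1$ points, and with multiplicity $5k-1$ at one further point $q_i$. In particular, $p_i$ is of type $T_k$.
\item[(ii)] The other singular points of $\mcB$ are the other common zeros of $f_2$ and $f_3$. At each of them $(f_2,f_3)$ is a system of local coordinates, so they are ordinary cusps. Their number is $6(e^2-nk^2)$.
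\end{enumerate}
\end{lem}

\proof (i) Expand $f_2=a_i+a_i'+\cdots$ and $f_3=b_i+b_i'+\cdots$ into homogeneous terms at $p_i$. Then
\[
\Delta=\delta_i+\delta_i'+\cdots,\qquad \delta_i'=3a_i^2a_i'-2b_ib_i' .
\]
By $(*)$, the form $b_i'$ of degree $3k+1$ can be chosen freely. Since $b_i$ does not vanish at the roots of $\delta_i$, the forms $\delta_i$ and $\delta_i'$ are coprime for a general member of $\mcA$. In the chart $y=ux$ of the blow-up, the equation of $\widetilde\mcB$ is
\[
\delta_i(1,u)+x\,\delta_i'(1,u)+x^2(\cdots)=0,
\]
and the other chart is similar. So $\widetilde\mcB$ is smooth along $E_i$, and its intersections with $E_i$ are given by (\ref{eq:delta}). A smooth branch which meets $E_i$ with multiplicity $w$ blows down to a branch of the type of $y^w=x^{w+1}$. Hence $p_i$ is of type $T_k$.

(ii) By Lemma~\ref{lem:bertini}, the evaluation map from $\mcA\times(\PP^2\setminus\{p_1,\ldots,p_n\})$ to the total space of $\mcO(2e)\oplus\mcO(3e)$ is a submersion. By generic smoothness, a general member of $\mcA$ is transversal, away from the $p_i$, to the zero section and to the smooth hypersurface $\{w_2^3=w_3^2\ne0\}$. This proves the first two assertions. Since $a_i$ and $b_i$ are coprime, the curves $f_2=0$ and $f_3=0$ meet at $p_i$ with multiplicity $6k^2$. B\'ezout's theorem now gives the number of cusps. \qed

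\subsection{The fundamental group}

Lemma~\ref{lem:pencil} does not apply directly, because the tangency at $q_i$ makes $\mcB$ a special member of its pencil. We therefore degenerate it to a general member of another pencil.

\begin{lem}\label{lem:exists}
The set $\mcA^\circ$ contains a central pair.
\end{lem}

\proof Take $(f_2,f_3)\in\mcA^\circ$. By Lemmas~\ref{lem:bertini} and~\ref{lem:pencil}, there is a central pair $(h_2,h_3)\in V_2\times V_3$. For $\tau\in\CC$, consider the pair
\[
(h_2+\tau^2f_2,\ h_3+\tau^3f_3).
\]
Let $\mcB_\tau$ be its discriminant, $U_\tau=\PP^2\setminus\mcB_\tau$, and $\rho_\tau$ its monodromy. For $\tau\ne0$ it has the same discriminant and monodromy as
\[
(f_2+\tau^{-2}h_2,\ f_3+\tau^{-3}h_3)\in\mcA .
\]
The latter pair depends polynomially on $\tau^{-1}$ and lies in $\mcA^\circ$ for $\tau^{-1}=0$. So it lies in $\mcA^\circ$ for all but finitely many $\tau$. We show that it is central for small $\tau\neq0$.

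Let $l$ be a line which meets $\mcB_0$ at $6e$ distinct points. Let $l^\circ$ be the complement in $l$ of small disjoint open discs around these points. Choose a compact deformation retract $K$ of $U_0$ which contains $l^\circ$. For small $\tau$ we have $K\subset U_\tau$, and each disc contains exactly one point of $\mcB_\tau$, at which the intersection is transversal. By Zariski's theorem on transversal lines, $\pi_1(l^\circ)\to\pi_1(U_\tau)$ is surjective. Hence we obtain a surjection
\[
\sigma:\pi_1(U_0)\cong\pi_1(K)\to\pi_1(U_\tau).
\]
By (M1), applied to the family over a small disc of parameters, $\rho_\tau\circ\sigma=\rho_0$. So $\rho_\tau$ is surjective, and $\ker\rho_\tau=\sigma(\ker\rho_0)$ is central. Moreover $H_1(U_\tau,\ZZ)$ is a quotient of $H_1(U_0,\ZZ)=\ZZ/6e\ZZ$. It is finite, so the reduced curve $\mcB_\tau$ is irreducible. \qed

\medskip

We define $\mcB(\mathbf\Gamma)$ to be the discriminant of a central pair in $\mcA^\circ$. Statements (i) and (ii) of Theorem~\ref{thm:prescribe} follow from Lemmas~\ref{lem:sing} and~\ref{lem:central}.

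\subsection{The end of the complement}

Put $\mcB=\mcB(\mathbf\Gamma)$ and $U=\PP^2\setminus\mcB$. Then $U=Y\setminus C$, where $C=\widetilde\mcB+E_1+\cdots+E_n$ is connected. Let $W$ be a small regular neighborhood of $C$ in $Y$, and put $Q=\partial W$. By Lemma~\ref{lem:sing}, the singular points of $C$ are the cusps, the tangency points $q_i$, and the nodes at which $\widetilde\mcB$ crosses some $E_i$. Therefore $Q$ is the union of the following Seifert fibered pieces.

\begin{enumerate}
\item[(1)] For each cusp, the exterior of the trefoil knot. Its base is a disc with cone points of orders $2$ and $3$.
\item[(2)] For each $q_i$, the exterior of the link of $v(v-u^{5k-1})=0$. Its base is an annulus with one cone point of order $5k-1$.
\item[(3)] For each $i$, a circle bundle over $E_i^\circ$, the sphere $E_i$ with discs removed around its $k+2$ points on $\widetilde\mcB$.
\item[(4)] A circle bundle over the curve $\widetilde\mcB$ with discs removed around all singular points of $C$.
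\end{enumerate}

The bases in (3) and (4) have at least three boundary circles, so (G1) holds. The fibers of the pieces (3) and (4) are meridians of the components of $C$. At a node, a piece (3) is glued to the piece (4), and the two meridians form a basis of the homology of the torus. Every other torus bounds a piece (1) or (2). The components of the corresponding link are orbits of a circle action on $S^3$ without fixed points, so the Seifert fiber is independent of the meridian. Thus (G2) holds.

\begin{lem}\label{lem:pieces}
The image under $\rho$ of the fundamental group of a piece is $M$ in case (1), is cyclic in cases (2) and (4), and is conjugate to $\Gamma_i$ for the piece (3) over $E_i^\circ$.
\end{lem}

\proof Near a cusp, $(f_2,f_3)$ is a system of coordinates. It identifies the local fundamental group with $\pi_1(\Omega)$, which settles case (1).

Divide the pull-backs of $f_2$ and $f_3$ by the $2k$-th and $3k$-th powers of the equation of $\sum E_i$. We obtain a Weierstrass pair $(\tilde f_2,\tilde f_3)$ on $Y$ whose discriminant is $\widetilde\mcB$. It is isomorphic to $(f_2,f_3)$ over $U$, and it restricts to $(a_i,b_i)$ on $E_i$. The section $\tilde f_2$ vanishes on $\widetilde\mcB$ only at the cusps. Hence $J$ tends to $\infty$ at all other points of $\widetilde\mcB$, including the $q_i$. For small $W$ we thus have $|J|>1$ on the pieces (2) and (4), and (M2) applies.

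The piece over $E_i^\circ$ is the circle bundle of a disc bundle over $E_i^\circ$ which is contained in $Y\setminus\widetilde\mcB$. By (M1), the restriction of $\rho$ to this piece is the composition of the surjection onto $\pi_1(E_i^\circ)$ with the monodromy of $(a_i,b_i)$. The image of the latter is $\Gamma_i$. \qed

\medskip

Now let $h:U\to U'=\PP^2\setminus\mcB(\mathbf\Gamma')$ be a homeomorphism, and let $\theta$ be as in Lemma~\ref{lem:central} (ii). We have $W\setminus C\cong Q\times(0,1]$, and the sets $Q\times(0,\varepsilon)$ are cofinal among the complements of compact subsets of $U$. The inclusions between them are homotopy equivalences, and the same holds for $U'$. Since $h$ and $h^{-1}$ preserve compact sets, $h$ induces an isomorphism $\phi:\pi_1(Q)\to\pi_1(Q')$. Up to conjugation, it is compatible with $h_*$ and with the homomorphisms to $\pi_1(U)$ and $\pi_1(U')$.

By Lemma~\ref{lem:graph}, there is a bijection $v\mapsto v'$ between the pieces such that $\theta(\rho(\pi_1(Q_v)))$ is conjugate to $\rho'(\pi_1(Q'_{v'}))$. By Lemma~\ref{lem:pieces}, the pieces whose image has index $6k$ in $M$ are exactly those of kind (3). So the bijection matches these pieces, and $\mathbf\Gamma'=\theta(\mathbf\Gamma)$. This proves (iii). \qed

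\section{Construction of Zariski $N$-plets}

\subsection{Irreducible curves}

\begin{prop}\label{prop:lower}
For all sufficiently large $d$ there are $N$ irreducible curves of degree $6\lfloor d/6\rfloor$, with
\[
\log_2N\ge\frac{d^2}{1200\log_2d},
\]
which have the same combinatorial type, and whose complements have isomorphic fundamental groups and are pairwise non-homeomorphic.
\end{prop}

\proof Put
\[
e=\lfloor d/6\rfloor,\qquad k=\lceil4\log_2e\rceil,\qquad n=\left\lfloor\frac{e}{2(k+1)}\right\rfloor^2 .
\]
For large $d$, these numbers satisfy the assumption of Theorem~\ref{thm:prescribe}, and $k\ge12$. We have $n\le e^2$, and $|\mcS_k|\ge e^4$ by Lemma~\ref{lem:trees}. Hence the number of unordered $n$-tuples in $\mcS_k$ is at least $|\mcS_k|^n/n!\ge e^{2n}$.

The curves $\mcB(\mathbf\Gamma)$ all have the same combinatorial type and the same group. By Theorem~\ref{thm:prescribe} (iii), each homeomorphism type of complement arises from at most two tuples. So we can take $N\ge e^{2n}/2$, and
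\[
\log_2N\ge2n\log_2e-1=(1+o(1))\frac{e^2}{32\log_2e}=(1+o(1))\frac{d^2}{1152\log_2d}.
\]
\qed

\subsection{Curves with two components}

Let $m\ge3$. Fix a rational curve $\mcD=\{F=0\}$ of degree $m$ with $(m-1)(m-2)/2$ nodes, and a parametrization $\nu:\PP^1\to\mcD$ by binary forms of degree $m$. Let $c$ be a binary form of degree $(m-1)(m-2)$ whose roots are the preimages of the nodes. Put
\[
e=2m,\qquad k=m^2+3m-2,\qquad\mbox{so that}\quad em=k+\deg c .
\]

Given $\Gamma\in\mcS_k$, choose a modular pair $(a,b)$ for $\Gamma$. After a general linear change of its variables, $ab\delta$ is coprime to $c$. A binary form of degree $tm$ which is divisible by $c$ descends to a section of $\mcO_{\mcD}(t)$, and so it is the restriction of a ternary form of degree $t$. Hence there are forms $f_2$ and $f_3$ of degrees $2e$ and $3e$ with
\begin{equation}\label{eq:restrict}
\nu^*f_2=ac^2,\qquad \nu^*f_3=bc^3 .
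\end{equation}
They are determined up to adding multiples of $F$. We take a general solution of (\ref{eq:restrict}) and denote its discriminant by $\mcB_\Gamma$.

\begin{lem}\label{lem:two}
The pair $(f_2,f_3)$ is central, and the combinatorial type of $\mcB_\Gamma+\mcD$ does not depend on $\Gamma$.
\end{lem}

\proof We first determine the singular points. Outside $\mcD$, the multiples of $F$ have no base points. As in Lemma~\ref{lem:sing} (ii), the singular points of $\mcB_\Gamma$ outside $\mcD$ are the common zeros of $f_2$ and $f_3$ there, and $(f_2,f_3)$ is a system of coordinates at each of them.

Since $\nu^*\Delta=\delta c^6$, the curve $\mcB_\Gamma$ meets the smooth part of $\mcD$ at $k+1$ points with multiplicity $1$ and at one point with multiplicity $5k-1$. At these points $f_3\ne0$, so adding a multiple of $F$ to $f_3$ changes the derivative of $\Delta$ in a direction transversal to $\mcD$ arbitrarily. Hence $\mcB_\Gamma$ is smooth there.

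At a node of $\mcD$, take local coordinates with $\mcD=\{uv=0\}$. By (\ref{eq:restrict}),
\begin{align*}
f_2&=\alpha_1u^2+\alpha_2v^2+\gamma'uv+(\mbox{terms of order}\ge3),\\
f_3&=\gamma uv+\beta_1u^3+\beta_2v^3+(\mbox{terms in the ideal }(u^2v,uv^2,u^4,v^4)).
\end{align*}
Here $\alpha_j\ne0$ and $\alpha_j^3\ne\beta_j^2$, because $a\delta$ is coprime to $c$, and $\gamma\ne0$ by generality. So $\Delta$ has multiplicity $4$. For the weights $1$ and $2$ of $u$ and $v$, its initial form is
\[
u^2\bigl(\alpha_1^3u^4-(\gamma v+\beta_1u^2)^2\bigr).
\]
This gives two smooth branches $v=\lambda_\pm u^2+\cdots$, where $\lambda_\pm=(-\beta_1\pm\alpha_1^{3/2})/\gamma$ are distinct and non-zero. Exchanging $u$ and $v$ gives the other two branches. So each branch of $\mcD$ forms, with two branches of $\mcB_\Gamma$, a triple of smooth branches with pairwise intersection multiplicity $2$, and the two triples are transversal.

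The quadratic terms of $f_2$ and $f_3$ at a node are coprime, so the curves $f_2=0$ and $f_3=0$ meet there with multiplicity $4$. They have no other common point on $\mcD$. Hence $\mcB_\Gamma$ has $6e^2-2(m-1)(m-2)$ cusps. None of these data depend on $\Gamma$.

It remains to show that the pair is central, which includes the irreducibility of $\mcB_\Gamma$. The linear system spanned by $f_j$ and the multiples of $F$ of degree $je$ has no fixed component and has two-dimensional image. By Bertini's theorem, $f_2$ and $f_3$ are irreducible. Consider the discriminants of the pairs $(f_2,tf_3)$ for $t$ near $1$. The local descriptions above show that their topological types at the common zeros of $f_2$ and $f_3$ do not depend on $t$. By the semicontinuity of the total Milnor number, no other singular points appear. So these curves form an equisingular family, which is topologically trivial (see \cite{act}). By (M1), the resulting isomorphisms of fundamental groups respect the monodromies. Lemma~\ref{lem:pencil} shows that the pair is central for general $t$, and hence for $t=1$. \qed

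\medskip

\noindent{\textsl{Proof of Theorem~\ref{thm:two}.}}
Suppose that $h:(\PP^2,\mcB_\Gamma+\mcD)\to(\PP^2,\mcB_{\Gamma'}+\mcD)$ is a homeomorphism. It maps irreducible components to irreducible components and preserves their degrees. So $h(\mcB_\Gamma)=\mcB_{\Gamma'}$ and $h(\mcD)=\mcD$. Let $\theta$ be the automorphism of $M$ given by Lemmas~\ref{lem:two} and~\ref{lem:central} (ii).

The map $\nu$ identifies $\PP^1\setminus\{c\delta=0\}$ with $\mcD\setminus\mcB_\Gamma$, and over this set the pair $(ac^2,bc^3)$ is isomorphic to $(a,b)$. By (M1), $\rho(\pi_1(\mcD\setminus\mcB_\Gamma))$ is conjugate to $\Gamma$. The same holds for $\Gamma'$, so $\Gamma'=\theta(\Gamma)$ in $\mcS_k$.

Since $k\ge16$, Lemma~\ref{lem:trees} shows that the curves $\mcB_\Gamma+\mcD$ have at least $2^{k-1}\ge2^{m^2}$ embedded topological types. Their degree is $6e+m=13m$. \qed

\section{Proof of Theorem~\ref{thm:growth}}

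The lower bound is Proposition~\ref{prop:lower}. For the upper bound we stratify the Severi variety by the discriminant of a projection.

\subsection{The degree of the Severi variety}

Let $d\ge3$. Let $V$ be the closure, in the projective space of curves of degree $d$, of the set of irreducible curves of geometric genus $g$. It is an irreducible variety of dimension $r=3d+g-1$ (\cite{harris}). Its degree is the number $N_{d,g}$ of such curves through $r$ general points. We have $r\le d^2$ and $r\le3(d+g)$.

\begin{lem}\label{lem:severi}
$N_{d,g}\le d^{11(d+g)}$.
\end{lem}

\proof We use the formula of Brugall\'e and Mikhalkin in the form given in \cite[Theorem~1.6]{fm}:
\[
N_{d,g}=\sum_{D}\mu(D)\nu(D).
\]
The sum runs over the labeled floor diagrams $D$. These are the connected graphs on the vertex set $\{1,\ldots,d\}$ with $d+g-1$ edges, each directed towards its larger end and carrying a positive integer weight, such that at every vertex the outgoing weight exceeds the incoming weight by at most $1$. The number $\mu(D)$ is the product of the squares of the weights. The number $\nu(D)$ counts certain classes of linear orders on a set with $r$ elements.

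The condition at the vertices implies that all weights are at most $d$. So there are at most $d^{3(d+g)}$ diagrams, $\mu(D)\le d^{2(d+g)}$, and $\nu(D)\le r!\le d^{2r}\le d^{6(d+g)}$. \qed

\subsection{The number of topological types}

\begin{prop}\label{prop:upper}
Let $d\ge3$. The pairs $(\PP^2,\mcB)$, where $\mcB$ is an irreducible curve of degree $d$ and geometric genus $g$, fall into at most $d^{27(d+g)}$ homeomorphism classes.
\end{prop}

\proof Let $V^0\subset V$ be the affine chart of curves whose equation $F(x,y)$ contains $y^d$ with coefficient $1$. Let $V^1\subset V^0$ be the open set of curves transversal to the line at infinity. Every curve in question is projectively equivalent to a member of $V^1$.

For $F\in V^1$, the discriminant $R_F(x)$ of $F$ with respect to $y$ has degree exactly $d(d-1)$. Its coefficients are polynomials of degree at most $2d$ in those of $F$. The condition that $R_F$ has at most $j$ distinct roots is a rank condition on the Sylvester matrix of $R_F$ and $R_F'$, whose size is less than $2d^2$. So it is given by the vanishing of minors, which have degree at most $4d^3\le d^5$ in the coefficients of $F$. Let $X_j\subset V^0$ be the zero set of these minors.

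If an irreducible variety is not contained in $X_j$, then intersecting it with the zero set of a suitable minor lowers its dimension and multiplies its degree by at most $d^5$. By induction on the dimension, $X_j$ has at most $N_{d,g}\,d^{5r}$ irreducible components. By Lemma~\ref{lem:severi}, this number is at most $d^{26(d+g)}$.

Let $X_j^\circ$ be the set of those $F\in V^1$ for which $R_F$ has exactly $j$ distinct roots. It is Zariski open in $X_j$, so it has at most $d^{26(d+g)}$ connected components. Along each of them, the roots of $R_F$ move continuously and keep their multiplicities. By Zariski's discriminant criterion \cite{zariski65}, the curves form an equisingular family, so the homeomorphism type of $(\PP^2,\mcB)$ is constant. Finally, $j$ takes at most $d^2\le d^{d+g}$ values. \qed

\medskip

The members of a Zariski $N$-plet of irreducible curves have the same degree $d'$ and the same genus $g$. If $N\ge2$, then $d'\ge3$, and $d'+g\le d'+(d'-1)(d'-2)/2\le d'^2/2$. For $d'\le d$, Proposition~\ref{prop:upper} gives $\log_2N\le14\,d^2\log_2d$. Together with Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:growth}. \qed

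\end{document}
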